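# The quasi-Gorenstein property does not deform: a proof from the Koszul complex

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shimomoto, Taniguchi and Tavanfar showed, with the help of Macaulay2, that a local ring can fail to be quasi-Gorenstein although a hypersurface section of it is quasi-Gorenstein. We give a one-page proof by hand, valid over every field. We also construct a normal example, which answers a problem they posed. Finally, we derive their positive results from a single exact sequence.

## 1. Introduction

A Noetherian local ring $(R,\mathfrak m)$ of dimension $d$ is *quasi-Gorenstein* if the Matlis dual of $H^d_{\mathfrak m}(R)$ is isomorphic to $\widehat R$. Equivalently, $R$ has a canonical module $\omega_R$ and $\omega_R\cong R$. The ring need not be Cohen–Macaulay.

**Previous results.** Shimomoto, Taniguchi and Tavanfar [STT, Main Theorem 1] proved that there is a local ring $R$ with a nonzerodivisor $y\in\mathfrak m$ such that $R/yR$ is quasi-Gorenstein and $R$ is not. Their ring is defined by 28 equations in 10 variables. Its special fibre is a Segre product, which is quasi-Gorenstein by a theorem of Goto and Watanabe [GW]. The other two assertions, that $y$ is a nonzerodivisor and that $\omega_R$ is not cyclic, are checked by computer in characteristics $0$ and $2$. I know of no other published proof.

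The same paper asks whether such an example exists with $R/yR$ a normal domain [STT, Problem 2]. It also gives sufficient conditions for the property to deform [STT, Main Theorems 2 and 3].

**What is new.** The main contribution is a short proof of the following form of their Main Theorem 1.

> **Theorem A.** For every field $k$ there is a four-dimensional complete Noetherian local $k$-algebra $(R,\mathfrak m)$ with a nonzerodivisor $y\in\mathfrak m$ such that $R/yR$ is quasi-Gorenstein and $R$ is not.

The whole proof is in Section 2. It uses only local duality over a power series ring and the exactness of the Koszul complex. Dimension four is the least possible, since quasi-Gorenstein rings of dimension at most two are Gorenstein.

The remaining sections are independent of Section 2. Section 3 settles [STT, Problem 2] in the negative; I am not aware of an earlier answer.

> **Theorem B.** Over every algebraically closed field there is a four-dimensional normal local domain $(R,\mathfrak m)$, essentially of finite type, which is not quasi-Gorenstein, and an element $0\ne y\in\mathfrak m$ such that $R/yR$ is a quasi-Gorenstein normal domain with an isolated singularity.

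Section 4 reproves Main Theorems 2 and 3 of [STT], the latter with one hypothesis removed. Two of the seven cases of Main Theorem 2 still rest on the external theorems used in [STT], from [MSS] and [BdJ]. I do not claim to simplify those theorems.

## 2. Proof of Theorem A

We use one standard consequence of local duality. If a local ring $R$ is a module-finite extension of a power series ring $B$ over a field, then
$$\omega_R\cong\operatorname{Hom}_B(R,B)\quad\text{as $R$-modules}.\tag{2.1}$$

**The ring.** Let $B=k[[x_1,x_2,x_3,y]]$ and $x=(x_1,x_2,x_3)\in B^3$. Put
$$N=B^3/B\,(x_1,x_2,x_3),\qquad M=B^4/B\,(x_1,x_2,x_3,y).$$
Each is a free module modulo a single vector. Let $s\in M$ be the class of $(0,0,0,1)$. Forgetting the last coordinate gives a map $M\to N$, $m\mapsto\bar m$, with $\bar s=0$. The formula $\langle u,v\rangle=\det(x,u,v)$ defines a bilinear form on $N$.

Give
$$R=B\oplus N\oplus M$$
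the $B$-bilinear multiplication with identity $1\in B$ and
$$N\cdot N=M\cdot M=0,\qquad nm=mn=\langle n,\bar m\rangle\,s\quad(n\in N,\ m\in M).$$
A product of two elements of $N\oplus M$ is a multiple of $s$, and $s$ annihilates $N\oplus M$. So all triple products in $N\oplus M$ vanish, and the multiplication is associative. Since $N\oplus M$ is a nilpotent ideal and $R$ is finite over $B$, the ring $R$ is complete local of dimension four.

**Step 1: $y$ is a nonzerodivisor.** Suppose $yw=b\,(x_1,x_2,x_3,y)$ in $B^4$. Then $y$ divides $bx_1$, hence divides $b$, so $w$ is zero in $M$. The same argument applies to $N$.

**Step 2: $S=R/yR$ is quasi-Gorenstein.** Put $B_0=B/yB$ and $N_0=N/yN$. Modulo $y$, the relation defining $M$ no longer involves $s$. Hence $M/yM=N_0\oplus B_0s$, and
$$S=B_0\oplus N_0\oplus N_0\oplus B_0s .$$
Let $\tau\colon S\to B_0$ be the coefficient of $s$. For $r=(a,n,v,bs)$ and $r'=(a',n',v',b's)$ we have
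$$\tau(rr')=ab'+a'b+\langle n,v'\rangle+\langle n',v\rangle .\tag{2.2}$$

Written with cross and dot products, the Koszul complex of $x_1,x_2,x_3$ is the exact sequence
$$0\to B_0\xrightarrow{\ x\ }B_0^3\xrightarrow{\ x\times-\ }B_0^3\xrightarrow{\ x\cdot-\ }B_0 .$$
Thus $u\mapsto x\times u$ is an isomorphism from $N_0$ onto
$$\{w\in B_0^3: x\cdot w=0\}=\operatorname{Hom}_{B_0}(N_0,B_0).$$
Since $\langle u,v\rangle=(x\times u)\cdot v$, this says that the alternating form $\langle\ ,\ \rangle$ identifies $N_0$ with its dual. By (2.2), the $S$-linear map
$$S\to\operatorname{Hom}_{B_0}(S,B_0),\qquad r\mapsto\bigl(r'\mapsto\tau(rr')\bigr),$$
is therefore bijective. By (2.1), $\omega_S\cong S$.

**Step 3: $R$ is not quasi-Gorenstein.** As a $B$-module, $R$ is generated by $1+3+4=8$ elements. By (2.1),
$$\omega_R\cong B\oplus\operatorname{Hom}_B(N,B)\oplus\operatorname{Hom}_B(M,B)$$
as $B$-modules. The last two summands are the modules of relations on $x_1,x_2,x_3$ and on $x_1,x_2,x_3,y$. They are minimally generated by the $\binom32=3$ and $\binom42=6$ Koszul relations. So $\omega_R$ needs $1+3+6=10$ generators over $B$, and $\omega_R\not\cong R$. ∎

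**Remarks.**

1. The ring $S$ is the trivial extension of $B_0\ltimes N_0$ by its canonical module. This is a classical way of producing Gorenstein and quasi-Gorenstein rings [F, A]. The new step is to deform that module, replacing the split module $N_0\oplus B_0s$ by $M$.
2. The proof also works with polynomial rings. Give degree one to the four variables and to the seven generators of $N$ and $M$. The result is a *standard graded* counterexample in which $y$ is a linear form. In the example of [STT], $y$ has degree zero.

## 3. Proof of Theorem B

We move the canonical bundle of a curve in its Picard variety. The resulting section rings fail to specialize correctly only in degree one. A Segre product with a ring that vanishes in degree one removes this defect.

Varying the polarization of a cone is a familiar device; see [K, Chapter 2]. Quasi-Gorenstein Segre products with non-standard gradings appear in [STT, Example 5.1(2)], where they are credited to Singh.

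Let $k$ be algebraically closed, and put
$$D=k[u,v,w]/(u^2+v^3+w^7),\qquad \deg u=21,\quad \deg v=14,\quad \deg w=6 .$$
By the Jacobian criterion, $D$ has an isolated singularity in every characteristic. Hence it is a normal domain. Moreover,
$$\omega_D\cong D(42-21-14-6)=D(1),\qquad D_1=\dots=D_5=0,\qquad D_6=kw .$$

**The fibres.** Let $C$ be a smooth projective curve of genus two over $k$. Let $k'$ be either $k$ or the function field $K=k(C)$, and let $L$ be an ample line bundle on $C_{k'}$. Put
$$G=\bigoplus_{n\ge0}H^0(C_{k'},L^n),\qquad A_L=\bigoplus_{n\ge0}G_n\otimes_kD_n .$$
The ring $A_L$ is a normal domain, because it is the degree-zero part of the normal domain $G\otimes_kD$, graded by the difference of the two degrees.

It is also smooth away from its vertex. Indeed, for nonzero $f\in G_n$ and $g\in D_n$ with $n>0$,
$$A_L[(f\otimes g)^{-1}]=\bigoplus_{j\in\mathbb Z}H^0(\{f\neq0\},L^j)\otimes_k(D_g)_j .$$
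Over an open set where $L$ is trivial, the spectrum of this ring is the product of that open set with the smooth surface $\operatorname{Spec}D_g$.

We use the following result of Goto and Watanabe [GW, Chapter 4, especially Theorems 4.1.5 and 4.3.1]. Take two finitely generated, positively graded Cohen–Macaulay algebras over a field, of dimensions $r,r'\ge2$. Their Segre product is finitely generated of dimension $r+r'-1$, and its graded canonical module is the Segre product of their graded canonical modules.

Both $G$ and $D\otimes_kk'$ are Cohen–Macaulay of dimension two. By Serre duality, $\omega_G=\bigoplus_nH^0(\omega_{C_{k'}}\otimes L^n)$. Hence $\dim A_L=3$ and
$$\omega_{A_L}\cong\bigoplus_{n\in\mathbb Z}H^0\bigl(C_{k'},\omega_{C_{k'}}\otimes L^n\bigr)\otimes_kD_{n+1}.\tag{3.1}$$

There are two cases of interest.

* **$L\cong\omega_{C_{k'}}$.** Then (3.1) is $A_L(1)$, so $A_L$ is quasi-Gorenstein.
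* **$\deg L=2$ and $L\not\cong\omega_{C_{k'}}$.** Then $H^0(\omega_{C_{k'}}\otimes L^{-1})=0$, so (3.1) vanishes in all degrees $n<5$. In degree $5$ it has dimension $11$, by Riemann–Roch. It therefore needs at least $11$ generators, and $A_L$ is not quasi-Gorenstein at its vertex.

**The family.** Choose $p\in C(k)$, and let $V=\mathcal O_{C,p}$, with uniformizer $y$. The curve $C_V\to\operatorname{Spec}V$ has a constant section $P$ given by $p$, and a diagonal section $\Delta$. Put
$$\mathcal L=\omega_{C_V/V}(\Delta-P),\qquad \mathcal A=\bigoplus_{n\ge0}H^0(C_V,\mathcal L^n)\otimes_kD_n .$$
The two sections agree on the closed fibre, so $\mathcal L_k\cong\omega_C$. On the generic fibre they are distinct rational points of a curve of positive genus, hence are not linearly equivalent. So $\mathcal L_K$ has degree two and is not the canonical bundle.

For $n\ge2$, the group $H^1(\mathcal L^n)$ vanishes on both fibres. Thus $H^0(C_V,\mathcal L^n)$ is a finite free $V$-module whose formation commutes with base change. The same is true for $n=0$. The degree $n=1$ does not contribute, because $D_1=0$. Hence $\mathcal A$ is free over $V$, and
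$$\mathcal A/y\mathcal A=A_{\omega_C},\qquad \mathcal A[1/y]=A_{\mathcal L_K}.$$

By Nakayama's lemma in each degree, lifts of homogeneous algebra generators of $A_{\omega_C}$ generate $\mathcal A$ over $V$. Since $y$ generates a prime ideal and $\mathcal A[1/y]$ is a normal domain, $\mathcal A$ is a normal domain.

Let $R$ be the localization of $\mathcal A$ at $(y)+\mathcal A_+$. Then $R/yR$ is the local ring of $A_{\omega_C}$ at its vertex, which has the required properties. The localization of $R$ at the prime $\mathcal A_+R$ is the local ring of $A_{\mathcal L_K}$ at its vertex, which is not quasi-Gorenstein. The quasi-Gorenstein property localizes [A], so $R$ is not quasi-Gorenstein. ∎

## 4. The positive results

> **Theorem C** ([STT, Main Theorem 2]). Let $(R,\mathfrak m)$ be a Noetherian local ring of dimension $d$. Let $y\in\mathfrak m$ be a nonzerodivisor such that $S=R/yR$ is quasi-Gorenstein. Then $R$ is quasi-Gorenstein in each of the following cases.
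>
> 1. $R$ is $F$-finite of characteristic $p>0$, and Frobenius is injective on $H^{d-1}_{\mathfrak m}(S)$.
> 2. $R$ is essentially of finite type over $\mathbb C$, and $S$ is Du Bois.
> 3. $\operatorname{Ext}^1_{\widehat R}(\omega_{\widehat R},\omega_{\widehat R})=0$, and $y$ acts injectively on $\operatorname{Ext}^2_{\widehat R}(\omega_{\widehat R},\omega_{\widehat R})$.
> 4. $S$ and the formal fibres of $R$ satisfy $(S_3)$.
> 5. The formal fibres of $R$ are Gorenstein, $\operatorname{depth}R\ge4$, and $R_{\mathfrak p}$ is quasi-Gorenstein for all primes $\mathfrak p\ne\mathfrak m$ containing $y$.
> 6. The formal fibres of $R$ are Gorenstein, $\operatorname{depth}R\ge4$, and $S$ is Gorenstein on its punctured spectrum.
> 7. $R$ is an excellent normal domain containing $\mathbb Q$, and $R[1/y]$ is quasi-Gorenstein.

> **Theorem D.** Let $R$ be a Noetherian standard graded algebra over a field of characteristic zero. Let $y$ be a homogeneous nonzerodivisor of positive degree. If $S=R/yR$ is quasi-Gorenstein and $\operatorname{Proj}S$ is nonsingular, then $R$ is quasi-Gorenstein.

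Theorem D is [STT, Main Theorem 3] without the assumption that $\operatorname{Proj}R$ is integral and normal. Our proof uses Kodaira vanishing, as theirs does. It avoids their use of Picard groups, formal schemes, the Lefschetz condition and resolution of singularities.

We use two standard facts. Quasi-Gorenstein rings satisfy $(S_2)$ [A]. The quasi-Gorenstein property ascends along flat local homomorphisms with Gorenstein closed fibre [AG, Theorem 4.1].

### 4.1. One exact sequence

Let $R,y,S$ be as in the opening of Theorem C. Suppose that $R$ is a quotient of a Gorenstein local ring $Q$, as holds when $R$ is complete. After dividing $Q$ by a regular sequence, we may assume $\dim Q=d$. Then $\omega=\operatorname{Hom}_Q(R,Q)$ is the canonical module of $R$. Also,
$$\operatorname{Hom}_Q(S,Q)=0,\qquad \operatorname{Ext}^1_Q(S,Q)=\omega_S\cong S.\tag{4.1}$$
Applying $\operatorname{Hom}_Q(-,Q)$ to $0\to R\xrightarrow{y}R\to S\to0$ gives
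$$0\to\omega\xrightarrow{\ y\ }\omega\to S\to\operatorname{Ext}^1_Q(R,Q).\tag{4.2}$$
Let $I\subseteq S$ be the image of $\omega$. It is an ideal isomorphic to $\omega/y\omega$.

This construction commutes with localization at any prime $\mathfrak p$ containing $y$. Indeed, (4.1) shows that $S_{\mathfrak p}$ has grade one over $Q_{\mathfrak p}$, so $\dim Q_{\mathfrak p}=\dim S_{\mathfrak p}+1=\dim R_{\mathfrak p}$.

> **Lemma.**
>
> (a) Every prime of $S$ containing $I$ has height at least three.
>
> (b) $R$ is quasi-Gorenstein if and only if $I=S$.
>
> (c) Suppose $S/I$ is nonzero and of finite length. Then $H=H^2_{\mathfrak m}(\omega)$ has finite length, and there is an exact sequence
> $$0\to S/I\to H\xrightarrow{\ y\ }H\to H^2_{\mathfrak m}(S).\tag{4.3}$$
> In particular, $\operatorname{depth}S=2$.

*Proof.* (a) If $\dim S_{\mathfrak p}\le2$, then $S_{\mathfrak p}$ is Cohen–Macaulay, and hence so is $R_{\mathfrak p}$. The last term of (4.2) then vanishes at $\mathfrak p$, so $I_{\mathfrak p}=S_{\mathfrak p}$.

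(b) If $\omega\cong R$, then $I$ is principal, so $I=S$ by (a) and Krull's principal ideal theorem. Conversely, suppose $I=S$. Nakayama's lemma gives a surjection $R\to\omega$ that is an isomorphism modulo $y$. Since $y$ is a nonzerodivisor on $\omega$, the kernel $J$ satisfies $J=yJ$. So $J=0$.

(c) By (a), $d\ge4$. Dualizing a presentation of $R$ over $Q$ gives an exact sequence
$$0\to\omega\to Q^a\to Q^b\to T\to0.$$
Hence $\operatorname{depth}\omega\geq 2$, and $H\cong H^0_{\mathfrak m}(T)$ has finite length.

Since $\operatorname{depth}S\ge2$ and $S/I$ has finite length, we have $H^1_{\mathfrak m}(I)\cong S/I$ and $H^2_{\mathfrak m}(I)\cong H^2_{\mathfrak m}(S)$. So (4.3) is part of the local cohomology sequence of $0\to\omega\to\omega\to I\to0$.

Finally, $H\ne0$ by (4.3), so $yH\ne H$ by Nakayama's lemma. Therefore $H^2_{\mathfrak m}(S)\ne0$. ∎

The combination of finite length and Nakayama's lemma in (c) is standard in local Lefschetz theory; compare [K, Chapter 2].

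### 4.2. Proof of Theorem C

It suffices to prove that $\widehat R$ is quasi-Gorenstein. So we complete and show that $I=S$.

**Case 4.** The hypothesis on formal fibres ensures that $S$ still satisfies $(S_3)$ after completion. Suppose $I\ne S$, and let $\mathfrak p$ be a minimal prime of $I$. The Lemma gives $\dim S_{\mathfrak p}\ge3$ and $\operatorname{depth}S_{\mathfrak p}=2$, a contradiction.

**Cases 5 and 6.** Case 6 is contained in Case 5, because the Gorenstein property deforms. The hypotheses of Case 5 pass to the completion by ascent. By part (b) of the Lemma, applied to the localizations, $S/I$ has finite length. Since $\operatorname{depth}S\ge3$, part (c) forces $I=S$.

**Case 3.** Apply $\operatorname{Hom}_R(\omega,-)$ to $0\to\omega\to\omega\to I\to0$. The hypotheses give $\operatorname{Ext}^1_R(\omega,I)=0$. A free resolution of $\omega$ reduces modulo $y$ to one of $I$, so $\operatorname{Ext}^1_S(I,I)=0$.

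Suppose $I\ne S$. By (a) and $(S_2)$, the ideal $I$ has grade at least two. Every map $I\to S$ is therefore multiplication by an element of $S$, and has image in $I$. It follows that $\operatorname{Hom}_S(I,S/I)$ embeds in $\operatorname{Ext}^1_S(I,I)=0$. But $I$ contains a nonzerodivisor, so
$$\operatorname{Ass}\operatorname{Hom}_S(I,S/I)=\operatorname{Supp}I\cap\operatorname{Ass}(S/I)=\operatorname{Ass}(S/I)\ne\emptyset .$$
This is a contradiction.

**Cases 1 and 2.** Here we follow the method of [HMS], as [STT] does. It is enough to show that
$$H^{d-2}_{\mathfrak m}(R/y^nR)\to H^{d-2}_{\mathfrak m}(S)\quad\text{is surjective for all }n\geq1.\tag{4.4}$$
Indeed, (4.4) makes every map $H^{d-1}_{\mathfrak m}(R/y^{n-1}R)\xrightarrow{y}H^{d-1}_{\mathfrak m}(R/y^nR)$ injective. Passing to the direct limit shows that the connecting map
$$H^{d-1}_{\mathfrak m}(S)\to H^{d-1}_{\mathfrak m}(R[1/y]/R)\cong H^d_{\mathfrak m}(R)$$
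is injective. Its Matlis dual is the map $\omega\to S$ of (4.2), so $I=S$.

For Case 2 we use [MSS, Lemma 3.3]. It states that if a local ring $T$ is essentially of finite type over $\mathbb C$ and $T_{\rm red}$ is Du Bois, then all maps $H^i_{\mathfrak m}(T)\to H^i_{\mathfrak m}(T_{\rm red})$ are surjective. Applying this to $T=R/y^nR$ before completing gives (4.4), which completion does not affect.

In Case 1, the Matlis dual of the Frobenius injection is the evaluation map $\operatorname{Hom}_S(F_*S,S)\to S$ at $1$. This map is therefore surjective, so Frobenius has a splitting $\phi$. On $E=H^{d-2}_{\mathfrak m}(S)$, the induced map satisfies $\phi(aF(\eta))=\phi(a)\eta$.

We now use an argument of Ma [M]. For $\eta\in E$, the descending chain $\sum_{e\ge j}S\,F^e(\eta)$ stabilizes, because $E$ is Artinian. So for some $j$ we can write $F^j(\eta)=\sum_{e>j}a_eF^e(\eta)$. Applying $\phi^j$ gives
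$$\eta=\sum_{e>j}\phi^j(a_e)F^{e-j}(\eta).$$
Thus $F(E)$ generates $E$, and hence so does every $F^e(E)$. When $p^e\ge n$, the map $F^e\colon S\to S$ factors through the projection $R/y^nR\to S$. The image in (4.4) therefore contains $F^e(E)$, and so equals $E$.

**Case 7.** We use [BdJ, Theorem 0.1]. Let $A$ be an excellent normal local $\mathbb Q$-algebra of dimension at least four, and let $f$ be a nonzero nonunit with $\operatorname{depth}A/fA\ge2$. The theorem says that restriction from the punctured spectrum of $A$ to that of $A/fA$ is injective on Picard groups.

The hypotheses of Case 7 pass to the completion, by excellence and ascent. Suppose $I\ne S$, and localize at a minimal prime of $I$. Then $\dim R\ge4$ by (a). By (b) and the hypothesis on $R[1/y]$, the module $\omega$ is invertible on the punctured spectrum of $R$.

Its restriction to the punctured spectrum of $S$ is the sheaf of $I$, which is trivial there. By [BdJ], $\omega$ is trivial on the punctured spectrum of $R$. Both $\omega$ and $R$ have depth at least two, so taking sections gives $\omega\cong R$. This contradicts (b). ∎

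### 4.3. Proof of Theorem D

Carry out the construction of Section 4.1 with $Q$ a graded complete intersection. Put $e=\deg y$. For a suitable twist $W$ of $\omega_R$, we obtain a homogeneous ideal $I\subseteq S$ and a degree-preserving exact sequence
$$0\to W(-e)\xrightarrow{\ y\ }W\to I\to0 .$$
The ring $S$ is regular away from its vertex, so $R$ is regular at those primes too. By part (b) of the Lemma, $S/I$ has finite length.

Suppose $I\ne S$. Then $\dim S\ge3$ and $\operatorname{depth}S=2$. So $X=\operatorname{Proj}S$ is connected and smooth, of dimension at least two. With $H=H^2_{\mathfrak m}(W)$, the sequence (4.3) becomes
$$0\to S/I\to H(-e)\xrightarrow{\ y\ }H\to H^2_{\mathfrak m}(S).$$
The class of $1$ in $S/I$ shows that $H_{-e}\ne0$. Since $H$ has finite length, there is a least $n$ with $H_n\ne0$, and $n\le-e<0$. As $H_{n-e}=0$, the space $H_n$ embeds in
$$H^2_{\mathfrak m}(S)_n=H^1(X,\mathcal O_X(n)).$$
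This group is zero by Kodaira vanishing, a contradiction.

Hence $I=S$. The argument of (b), with the graded form of Nakayama's lemma, gives $W\cong R$. ∎
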